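\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{openproblem}[definition]{Open Problem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\npar}{par}
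\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\boldsymbol{\eta}}

\begin{document}

\title{Little groups and fast Fourier transforms on finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the general or the special linear group of degree $n$ over a field with $q$ elements. We show that the Fourier transform on $G$ can be computed with $O(n^2|G|\log|G|)$ arithmetic operations, with an absolute implied constant. This is $O(|G|\log|G|)$ for each fixed $n$, and $O(|G|\log^2|G|)$ uniformly in $n$ and $q$. We thus prove, for these groups and their projective quotients, the conjecture that finite groups admit Fourier transforms of complexity $O(|G|\log^c|G|)$. The proof applies the little group method to the mirabolic subgroups. Its main step is a fast spherical transform for the Gelfand--Graev representation.
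\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fourier transforms on finite groups are used in Probability and Statistics \cite{Diaconis}, in Number Theory and Spectral Graph Theory \cite{LR,Terras}, and in Algebraic Complexity \cite{BCS}. On an abelian group $G$ the transform can be evaluated with $O(|G|\log|G|)$ operations. It is a long-standing conjecture that, for some constant $c$, $O(|G|\log^c|G|)$ operations suffice on every finite group (see \cite{MR,MRsurvey}). Such bounds were obtained by Baum \cite{Baum} for supersolvable groups, and by Clausen \cite{Clausen} and Maslen \cite{Maslen} for symmetric groups. The linear groups over finite fields, beginning with $\SL_2(\F_q)$, have been the standard examples for which the known methods fall short.
\par
Recall that the Fourier transform of a complex function $f$ on $G$ is the family of matrices $\pi(f)\coloneqq\sum_{g\in G}f(g)\pi(g)$, where $\pi$ runs over the irreducible representations of $G$. Its complexity is the least number of linear operations needed to obtain these matrices from the values of $f$, in the most convenient bases. In the present paper we show that the complexity is
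\[
O\bigl(n^2\,|G|\log|G|\bigr)\qquad\text{for }G=\GL_n(\F_q)\text{ and for }G=\SL_n(\F_q),
\]
uniformly in $n$ and $q$ (Theorems \ref{thmGL} and \ref{thmSL}). For $\PGL_n(\F_q)$ and $\PSL_n(\F_q)$ the same bound holds with an extra factor $\gcd(n,q-1)$. Since $n^2=O(\log|G|)$, the conjecture holds for all four families.
\par
Our starting point is the work of Ceccherini-Silberstein, Scarabotti, and Tolli \cite{CST} on homogeneous spaces of semidirect products $H\ltimes A$, with $A$ abelian. They regard such a space as a family of abelian groups, expand a function in the characters of each fibre, and sort the characters into orbits by the Mackey--Wigner little group method. The invariant functions then acquire an \emph{intermediate basis}, consisting of orbit sums of characters, which lies between the orbit indicators and the spherical functions. We use this idea as an algorithm. We pass through a long sequence of such bases, and we arrange that each change of basis is nearly linear in the dimension of the space of \emph{invariant} functions.
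\par
Section \ref{Secprel} fixes the notation and contains some counting estimates. In Section \ref{Secint}, we show that a function on an elementary abelian $p$-group with a $p$-group of affine symmetries can be Fourier transformed at a cost nearly linear in its number of degrees of freedom. In Section \ref{Secdec}, we apply the little group method to the mirabolic subgroups. This reduces the Fourier transform on $\GL_n(\F_q)$ to that of functions which transform on both sides by characters of the unitriangular group. The essential case is that of the Hecke algebra of the Gelfand--Graev representation, whose dimension is about $q^n$. Its spherical functions, the Bessel functions, are exponential sums in many variables, and we never use a formula for them. Instead, we show in Section \ref{Secchar} that the character table can be applied quickly to a vector, and in Section \ref{Secsph} we go from class functions to the Hecke algebra in $n-1$ steps, each governed by Section \ref{Secint}. Section \ref{Secdeg} deals with the degenerate characters, and Section \ref{Secmain} contains the main theorems. Some open problems are listed at the end.
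\par
Earlier algorithms for these groups lose a power of $q$. Lafferty and Rockmore \cite{LR} obtained $O(q^4\log q)$ for $\SL_2(\F_q)$, where our bound is $O(q^3\log q)$. For $\GL_n(\F_q)$, Maslen and Rockmore \cite{MR} obtained $q^{O(n)}|G|$ by separation of variables, and Maslen, Rockmore, and Wolff \cite{MRW} lowered this to $O(q^n|G|)$ for fixed $n$. Hsu and Umans \cite{HU} proved the bound $O(|G|^{\omega/2+\varepsilon})$, where $\omega$ is the exponent of matrix multiplication, and Umans \cite{Umans} extended it to all finite groups. Even if $\omega=2$, their bound does not give a polylogarithmic overhead. We do not use fast matrix multiplication. For the related but different problem of quantum circuits, Bruinsma, Posta, Stokvis, Grinko, and Ozols \cite{BPSGO} have recently used Mackey theory to treat $\GL_2(\F_q)$ with a number of gates polynomial in $\log q$. Their main obstacle is a block of dimension $q$, which is analogous to the case $n=2$ of Section \ref{Secsph}.
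\par
Several of our ingredients are classical. Clifford theory was applied to fast transforms by Rockmore \cite{Rockmore} and Baum \cite{Baum}, and abelian transforms of symmetric data have been studied in crystallography \cite{AS}. The descent along the mirabolic subgroups goes back to S.~I.~Gelfand \cite{Gelfand} (see also \cite{Zelevinsky}). The stratification by invariant subspaces in Section \ref{Secsph} extends one used by Bernstein \cite{Bernstein} and by Cheng and Ng\^o \cite{CN}. Lemma \ref{lemMackey} is a form of the Mackey formula, combined with the description of the Harish-Chandra restriction of the Gelfand--Graev representation \cite{DLM}; see \cite{Thiem} for the associated Hecke algebras.

\section{Preliminaries and notation}\label{Secprel}

All representations are unitary and finite dimensional. All implied constants are absolute.
\par
We write $L(X)$ for the space of complex functions on a finite set $X$, and $L(X)^\Gamma$ for the subspace fixed by a group of operators $\Gamma$. For a group $G$, we identify $L(G)$ with the group algebra by $f=\sum_gf(g)g$. If $\theta$ is a one-dimensional character of a subgroup $N$, the \emph{idempotent of $\theta$} is $|N|^{-1}\sum_{u\in N}\overline{\theta}(u)u$. When $\theta$ is trivial we denote it by $e(N)$.
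\par
A \emph{linear circuit} starts from the coordinates of an input vector. At each step it forms $\lambda x+\mu y$, where $x,y$ are quantities already available and $\lambda,\mu$ are complex constants independent of the input. The \emph{cost} of a matrix $T$ is the least number of steps in a circuit that applies $T$ to a vector. Up to a factor $3$, this is the usual count of additions and scalar multiplications. As is customary, the constants are regarded as precomputed. We use the following standard facts (see \cite[Chapter 13]{BCS}).
\begin{enumerate}[{\rm (F1)}]
\item The Fourier transform on an abelian group $A$ has cost $O(|A|\log|A|)$.
\item If $T$ is square of size $N$, then $\cost(T^*)=O(\cost(T)+N)$. Hence, if $T$ is the transition matrix between two orthogonal bases, then $\cost(T^{-1})=O(\cost(T)+N)$.
\item An $N'\times N$ matrix has cost at most $NN'$. If $T$ and $T'$ are square of sizes $N$ and $N'$, then $\cost(T\otimes T')\leq N'\cost(T)+N\cost(T')$.
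\end{enumerate}

\begin{remark}\label{remcoord}{\rm
Suppose that a Hilbert space is an orthogonal direct sum of lines, which are permuted by a group $\Gamma$ of unitary operators. Call an orbit of lines \emph{admissible} if the stabilizer of one of its lines acts trivially on that line. The $\Gamma$-fixed subspace has an orthogonal basis with one vector for each admissible orbit. We call it the \emph{orbit basis}; its normalization is immaterial. The component of a fixed vector along any of the lines is a constant multiple, possibly zero, of a single coordinate in this basis. A space of functions defined by invariance conditions is always given the orbit basis coming from the lines of the Dirac functions. Thus any value of such a function is obtained from its coordinates in one step, and any coordinate is obtained from one value.}
\end{remark}

Let $q$ be a power of the prime $p$, and set $G_n\coloneqq\GL_n(\F_q)$, so that $q^{n^2}/4\leq|G_n|\leq q^{n^2}$. Let $\epsilon_1,\dotsc,\epsilon_n$ be the standard basis of $V\coloneqq\F_q^n$, and let $V_a$ be the span of $\epsilon_1,\dotsc,\epsilon_a$. We embed $G_a$ in the upper left corner of $G_n$. Let $U$ be the group of upper unitriangular matrices, and let $N_a\leq U$ be the subgroup fixing $V_a$ pointwise. Thus $N_0=N_1=U$, and $N_n$ is trivial. For $0\leq a\leq n-1$ set
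\[
u_a(v)\coloneqq 1+v\epsilon_{a+1}^t\quad(v\in V_a),\qquad A_a\coloneqq\{u_a(v)\colon v\in V_a\},\qquad P_{a+1}\coloneqq G_a\ltimes A_a.
\]
Then $A_a\cong V_a$ is abelian, $N_a=A_a\ltimes N_{a+1}$, and $hu_a(v)h^{-1}=u_a(hv)$ for $h\in G_a$. The \emph{mirabolic} subgroup $P_a$ is the stabilizer in $G_a$ of the linear form $v\mapsto v_a$.
\par
Fix a nontrivial additive character $\tau$ of $\F_q$. For $I\subseteq\{1,\dotsc,n-1\}$ define a character of $U$ by
\[
\psi_I(u)\coloneqq\tau\Bigl(\sum_{i\notin I}u_{i,i+1}\Bigr),
\]
and put $\psi\coloneqq\psi_\emptyset$. Let $e_{a,I}$ be the idempotent of the restriction of $\psi_I$ to $N_a$. Both $G_{a-1}$ and $A_{a-1}$ normalize $N_a$ and preserve this restriction, so that
\begin{equation}\label{eqcommute}
e_{a,I}\ \text{ commutes with }\ P_a.
\end{equation}
We set
\[
e_I\coloneqq e_{1,I},\qquad \cH_{I,J}\coloneqq e_IL(G_n)e_J,\qquad \cH_n\coloneqq\cH_{\emptyset,\emptyset}.
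\]

By a \emph{divisor} we mean a finite multiset of irreducible cuspidal representations of the groups $G_d$, $d\geq1$. Divisors are written additively, and a cuspidal representation of $G_d$ is counted with degree $d$. We need the following facts from \cite{Gelfand,Green,Zelevinsky}.
\begin{enumerate}[{\rm (R1)}]
\item For $n\geq1$ there are $q^n-q^{n-1}$ divisors of degree $n$. Every irreducible representation $\pi$ of $G_n$ has a \emph{cuspidal support} $\cs(\pi)$, which is a divisor of degree $n$. If $\pi$ occurs in the representation parabolically induced from an irreducible representation $\rho_1\otimes\dotsb\otimes\rho_r$ of a Levi subgroup, then $\cs(\pi)=\sum_i\cs(\rho_i)$.
\item The projection $\pi(e_\emptyset)$ has rank at most one. When the rank is one, $\pi$ is called \emph{generic}. Every divisor is the cuspidal support of exactly one generic representation.
\end{enumerate}
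Thus $(G_n,U,\psi)$ is a multiplicity-free triple in the sense of \cite{triples}, and $\cH_n$ is its Hecke algebra. The primitive idempotents $\varepsilon_\rho$, with $\rho$ generic, form an orthogonal basis of $\cH_n$. The \emph{spherical transform} is the change from the orbit basis of $\cH_n$ to this basis. The coefficient of $\varepsilon_\rho$ in $f\in\cH_n$ is the scalar by which $\rho(f)$ acts on the image of $\rho(e_\emptyset)$.
\par
Let $\Phi$ be the set of monic irreducible polynomials $\mathfrak f\neq t$ in $\F_q[t]$, and let $d(\mathfrak f)$ denote the degree. Let $\cK_n$ be a set of representatives for the conjugacy classes of $G_n$, and put $k_n\coloneqq|\cK_n|$. The classes correspond to the partition-valued functions $\mu$ on $\Phi$ with $\sum d(\mathfrak f)|\mu(\mathfrak f)|=n$. For $x\in G_n$, let $\nu(x)$ be the number of orbits of the centralizer $C(x)$ on $V$. It equals the number of orbits on the dual space, and it is the product of the numbers $\nu(x_{\mathfrak f})$ attached to the nonzero primary components $x_{\mathfrak f}$ of $x$. If $x_{\mathfrak f}$ has type $\lambda$, then $\nu(x_{\mathfrak f})=\prod_i(\lambda_i-\lambda_{i+1}+1)$, which is the number of ordered pairs of partitions with sum $\lambda$ (see \cite{AH,DP}). Finally, $\npar(m)$ denotes the number of partitions of $m$, and $\npar_2(m)$ the number of ordered pairs of partitions of total size $m$. Both grow subexponentially.

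\begin{lemma}\label{lemcount}
For $n\geq0$ the following holds.
\begin{enumerate}[{\rm (1)}]
\item $k_n\geq q^n/2$ and $k_n=O(q^n)$.
\item $\sum_{x\in\cK_n}\nu(x)=O((n+1)q^n)$.
\item $\sum_{x\in\cK_n}\nu(x)\sum_{\mathfrak f}\nu(x_{\mathfrak f})=O((n+1)^2q^n)$, the inner sum being over the nonzero primary components.
\item $\sum_m\prod_{\mathfrak f}\npar(m(\mathfrak f))^2=O(q^n)$, where $m$ runs over the functions $\Phi\to\mathbb{Z}_{\geq0}$ with $\sum d(\mathfrak f)m(\mathfrak f)=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Unique factorization gives $\prod_{\mathfrak f}(1-t^{d(\mathfrak f)})^{-1}=(1-t)/(1-qt)$. The $n$-th coefficient of this series lies between $q^n/2$ and $q^n$.
\par
(1) The lower bound follows by counting characteristic polynomials. Moreover, $\sum k_nt^n=\prod_{i\geq1}(1-t^i)/(1-qt^i)$ is dominated coefficientwise by $\prod_i(1-qt^i)^{-1}$. At most $\npar(j)$ partitions of $n$ have $n-j$ parts, so that $k_n\leq q^n\sum_j\npar(j)2^{-j}$.
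\par
(2) The generating series of the left hand side is $\prod_{\mathfrak f}\sum_m\npar_2(m)t^{md(\mathfrak f)}=(\sum_nk_nt^n)^2$. Now apply (1).
\par
(3) We single out a component $x_{\mathfrak f}$ with $d(\mathfrak f)=d$ whose type has size $m\geq1$, and apply (2) to the sum of the other components. There are at most $q^d$ choices of $\mathfrak f$, and we get the bound
\[
O\bigl((n+1)q^n\bigr)\sum_{d=1}^n\sum_{m\geq1}\npar_2(m)^2q^{d-dm}.
\]
The inner sum is bounded, since $q^{d-dm}\leq2^{1-m}$.
\par
(4) Write $\sum_m\npar(m)^2t^m=(1+r(t))/(1-t)$. The series $r$ has nonnegative coefficients, and $r(t)=O(t^2)$ for $0\leq t\leq1/2$. Hence the sum is at most $q^n\prod_{\mathfrak f}(1+r(q^{-d(\mathfrak f)}))$. The product is bounded because $\sum_{\mathfrak f}q^{-2d(\mathfrak f)}\leq\sum_{d\geq1}q^{-d}\leq1$.
\end{proof}

\section{A chain of intermediate bases}\label{Secint}

Let $W$ be a finite vector space over $\F_p$. An operator $S$ on $L(W)$ is called \emph{affine} if
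\begin{equation}\label{eqaffine}
[S\varphi](v)=c\,\varphi(hv+w)
\end{equation}
for some $h\in\Aut(W)$, $w\in W$, and $|c|=1$. We call $h$ the \emph{linear part} of $S$. An affine operator permutes the lines spanned by the Dirac functions, and also those spanned by the characters of $W$. Therefore, if $\Gamma$ is a group of affine operators, then $L(W)^\Gamma$ has two orbit bases. The passage from the first to the second will be called the \emph{Fourier transform on $L(W)^\Gamma$}. Once it has been performed, any Fourier coefficient is available in one step.

\begin{theorem}\label{thmequiv}
Let $\Gamma$ be a group of affine operators on $L(W)$ whose linear parts form a $p$-group, and set $N\coloneqq\dim L(W)^\Gamma$. Then the Fourier transform on $L(W)^\Gamma$ has cost $O(N(1+\log|W|))$.
\end{theorem}
\begin{proof}
The linear parts preserve a complete flag $0=W_0<W_1<\dotsb<W_m=W$ and act trivially on each quotient $W_i/W_{i-1}$. For $j\leq i$, $x\in W$, and $\eta\in\widehat{W_j}$, let $B(x+W_i,\eta)$ be the space of all functions $\varphi$ supported on $x+W_i$ such that
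\[
\varphi(v+w)=\eta(w)\varphi(v)\qquad\text{for all }v\in W\text{ and }w\in W_j.
\]
For fixed $i$ and $j$, these spaces give an orthogonal decomposition of $L(W)$ and are permuted by $\Gamma$. For $j=i$ they are lines, and we denote the set of these lines by $\cL_i$. Each $\cL_i$ yields an orbit basis of $L(W)^\Gamma$. The lines in $\cL_0$ are spanned by the Dirac functions and those in $\cL_m$ by the characters. It is therefore enough to pass from the basis of $\cL_{i-1}$ to that of $\cL_i$ at cost $O(N\log p)$.
\par
Call the spaces $B=B(x+W_i,\eta)$ with $\eta\in\widehat{W_{i-1}}$ \emph{blocks}, and fix $w_0\in W_i\setminus W_{i-1}$. Sending $\varphi\in B$ to the function $t\mapsto\varphi(x+tw_0)$ identifies $B$ with $L(\F_p)$. The lines of $\cL_{i-1}$ contained in $B$ then correspond to the Dirac functions on $\F_p$, and those of $\cL_i$ to the characters. Let $\Gamma_B$ be the stabilizer of $B$. Orthogonal projection gives
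\begin{equation}\label{eqblocks}
L(W)^\Gamma\simeq\bigoplus_BB^{\Gamma_B},
\end{equation}
where $B$ runs over representatives for the $\Gamma$-orbits of blocks. Both orbit bases are compatible with this decomposition.
\par
Let $S\in\Gamma_B$ be as in \eqref{eqaffine}. Then $hx+w=x+dw_0+w'$ and $hw_0=w_0+w''$, with $d\in\F_p$ and $w',w''\in W_{i-1}$. For $\varphi\in B$ we get
\[
[S\varphi](x+tw_0)=c\,\eta(w')\,\eta(w'')^t\,\varphi(x+(t+d)w_0).
\]
If $d\neq0$, then an $S$-fixed vector in $B$ is determined by its value at $x$. If $d=0$ and $\eta(w'')\neq1$, then $S$ is diagonal on $B$ with distinct entries. In the remaining case, $S$ is a scalar on $B$. It follows that either $B^{\Gamma_B}=B$ or $\dim B^{\Gamma_B}\leq1$.
\par
In the first case, the change of basis on $B^{\Gamma_B}$ is a Fourier transform on $\F_p$, of cost $O(p\log p)$. In the second case, it is at most one scalar multiplication. In both cases the cost is $O(\dim B^{\Gamma_B}\cdot\log p)$, and we conclude by summing over \eqref{eqblocks}.
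\end{proof}

\section{A decomposition of the regular representation}\label{Secdec}

Let $1\leq a\leq n-1$. The group $G_a$ has two orbits on $\widehat{A_a}$. One consists of the trivial character. The other contains $\psi|_{A_a}$, whose little group is $P_a$. For $\eta\in\widehat{A_a}$ nontrivial, choose $h_\eta\in G_a$ that conjugates $\psi|_{A_a}$ to $\eta$. For $\eta$ trivial, set $h_\eta\coloneqq1$. If $e_\eta$ is the idempotent of $\eta$ and $I\subseteq\{a+1,\dotsc,n-1\}$, then \eqref{eqcommute} gives
\begin{equation}\label{eqstep}
e_{a+1,I}\,e_\eta=h_\eta\,e_{a,I(\eta)}\,h_\eta^{-1},
\end{equation}
where $I(\eta)\coloneqq I\cup\{a\}$ if $\eta$ is trivial, and $I(\eta)\coloneqq I$ otherwise. For $\be=(\eta_1,\dotsc,\eta_{n-1})\in\prod_a\widehat{A_a}$ set
\[
h_{\be}\coloneqq h_{\eta_{n-1}}\dotsm h_{\eta_1}\qquad\text{and}\qquad I(\be)\coloneqq\{a\colon\eta_a\text{ is trivial}\}.
\]
The number of $\be$ with $I(\be)=I$ is
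\begin{equation}\label{eqDI}
D_I\coloneqq\prod_{a\notin I}(q^a-1).
\end{equation}
Summing \eqref{eqstep} over $\eta$, for $a=n-1,\dotsc,1$ in turn, we find that $1=\sum_{\be}h_{\be}e_{I(\be)}h_{\be}^{-1}$. Self-adjoint idempotents with sum $1$ are mutually orthogonal. Hence every representation $(\pi,V_\pi)$ of $G_n$ has an orthogonal decomposition
\begin{equation}\label{eqVpi}
V_\pi=\bigoplus_{\be}\pi(h_{\be})V_\pi^{I(\be)},\qquad\text{where }V_\pi^I\coloneqq\pi(e_I)V_\pi.
\end{equation}

\begin{definition}\label{defadapted}{\rm
An orthonormal basis of $V_\pi$ is \emph{adapted} if it is obtained by choosing an orthonormal basis in each $V_\pi^I$ and translating these bases as in \eqref{eqVpi}.}
\end{definition}

For $f\in L(G_n)$ set
\begin{equation}\label{eqcomponents}
f_{\be,\be'}\coloneqq e_{I(\be)}\,h_{\be}^{-1}f\,h_{\be'}\,e_{I(\be')}\in\cH_{I(\be),I(\be')}.
\end{equation}
In an adapted basis, the $(\be,\be')$-block of $\pi(f)$ is the matrix of $\pi(f_{\be,\be'})\colon V_\pi^{I(\be')}\to V_\pi^{I(\be)}$.

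\begin{proposition}\label{propdescent}
The map $f\mapsto(f_{\be,\be'})_{\be,\be'}$ has cost $O(n^2|G_n|\log q)$. Its restriction to the functions supported on a fixed coset of $\SL_n(\F_q)$ has cost $O(n^2|\SL_n(\F_q)|\log q)$.
\end{proposition}
\begin{proof}
We apply \eqref{eqstep} on the right for $a=n-1,\dotsc,1$, and then do the same on the left. By symmetry it suffices to describe a step on the right. Such a step replaces each element $F\in eL(G_n)e_{a+1,J}$ of the current family by the elements $Fe_\eta h_\eta\in eL(G_n)e_{a,J(\eta)}$, $\eta\in\widehat{A_a}$. Here $e$ is any one of the idempotents $e_{b,I}$.
\par
The lines of the orbit basis of $eL(G_n)e_{a+1,J}$ are spanned by the nonzero elements $ege_{a+1,J}$, $g\in G_n$. By \eqref{eqcommute}, right multiplication by $A_a$ permutes these lines. An orbit with stabilizer $A'$ spans a representation $\Ind_{A'}^{A_a}\theta$, where $\theta$ is a character. Since $\theta$ extends to $A_a$, a diagonal scaling and a Fourier transform on $A_a/A'$ yield the components of $F$ along the eigenlines of $A_a$ in this span. The eigenline of a character $\eta$ is spanned by $ege_{a+1,J}e_\eta$. By \eqref{eqstep}, right multiplication by $h_\eta$ turns this into the basis vector $e(gh_\eta)e_{a,J(\eta)}$.
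\par
Thus a step preserves the total number $|G_n|$ of coordinates, and by (F1) it costs $O(n\log q)$ per coordinate. There are $2(n-1)$ steps.
\par
If the determinant is constant on the support of $f$, then it is constant on the support of each member of each family. It is also constant along the $A_a$-orbits. At every step we therefore need only transform a union of orbits comprising $|\SL_n(\F_q)|$ coordinates, all the other coordinates being identically zero.
\end{proof}

\section{The character table}\label{Secchar}

We recall Green's theorem \cite{Green} in the form given in \cite[Chapter IV]{Macdonald}. Identify $\Phi$ with the set of Frobenius orbits on $\overline{\F}_q^{\,*}$. Let $\Theta$ be the set of Frobenius orbits on the direct limit of the groups $\widehat{\F_{q^j}^*}$, taken with respect to the norm maps, and let $d(\mathfrak t)$ be the cardinality of $\mathfrak t\in\Theta$. The sets $\Phi$ and $\Theta$ have the same number of elements of each degree.
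\par
Let $R$ be the tensor product of copies of the complex algebra of symmetric functions, one for each $\mathfrak f\in\Phi$. It is the polynomial algebra in the power sums $p_r(\mathfrak f)$, and we give $p_r(\mathfrak f)$ the degree $rd(\mathfrak f)$. Define $R'$ in the same way from $\Theta$. The homogeneous components $R_i$ and $R'_i$ have dimension $k_i$. For $x\in\F_{q^j}^*$ with orbit $\mathfrak f$, and for $\xi\in\widehat{\F_{q^j}^*}$ with orbit $\mathfrak t$, set $\widetilde p_j(x)\coloneqq p_{j/d(\mathfrak f)}(\mathfrak f)$ and $\widetilde p_j(\xi)\coloneqq p_{j/d(\mathfrak t)}(\mathfrak t)$. One identifies $R'$ with $R$ by
\begin{equation}\label{eqsubst}
\widetilde p_j(\xi)=(-1)^{j-1}\sum_{x\in\F_{q^j}^*}\xi(x)\,\widetilde p_j(x).
\end{equation}
The irreducible characters $\chi^\lambda$ of $G_n$ are indexed by the partition-valued functions $\lambda$ on $\Theta$ with $\sum d(\mathfrak t)|\lambda(\mathfrak t)|=n$. Their values $\chi^\lambda_\mu$ on the classes $\mu$ are determined by
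\begin{equation}\label{eqGreen}
\prod_{\mathfrak t}s_{\lambda(\mathfrak t)}(\mathfrak t)=\sum_\mu\chi^\lambda_\mu\prod_{\mathfrak f}\widetilde P_{\mu(\mathfrak f)}(\mathfrak f).
\end{equation}
Here $s$ denotes a Schur function, and $\widetilde P_{\mu(\mathfrak f)}$ is a nonzero multiple of the Hall--Littlewood function with parameter $q^{-d(\mathfrak f)}$. We only use the fact that these are homogeneous bases of the symmetric functions.

\begin{proposition}\label{propchar}
The map $(c_\lambda)_\lambda\mapsto\bigl(\sum_\lambda c_\lambda\chi^\lambda_\mu\bigr)_\mu$ has cost $O(n^3q^n\log q)$.
\end{proposition}
\begin{proof}
By \eqref{eqGreen} there are three things to do. We must expand an element of $R'_n$ in monomials in the power sums, perform the substitution \eqref{eqsubst}, and expand the result in the Hall--Littlewood basis. The first matrix is block diagonal. It has a block of size $\prod_{\mathfrak t}\npar(m(\mathfrak t))$ for each function $m(\mathfrak t)=|\lambda(\mathfrak t)|$. The third has the same structure. Both have cost $O(q^n)$, by (F3) and Lemma \ref{lemcount}(4).
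\par
We perform the substitution one factor at a time, working in $\bigoplus_{i=0}^nR'_i\otimes R_{n-i}$ with its monomial basis. The input lies in the summand $i=n$. For $i=n,\dotsc,1$ we empty the $i$-th summand as follows. Write each monomial of $R'_i$, in one fixed way, as $M'\widetilde p_j(\xi)$. For given $j$ and given monomials $M'\in R'_{i-j}$ and $M\in R_{n-i}$, collect the corresponding terms $\sum_\xi c_\xi M'\widetilde p_j(\xi)\otimes M$. Remove them, and add
\[
(-1)^{j-1}\sum_{x\in\F_{q^j}^*}\Bigl(\sum_\xi c_\xi\,\xi(x)\Bigr)M'\otimes\widetilde p_j(x)M
\]
to the summand of index $i-j$. This does not change the image in $R_n$ under multiplication, and by (F1) it costs $O(jq^j\log q)$. At the end, the result lies in the summand $i=0$. By Lemma \ref{lemcount}(1), the total cost is
\[
\sum_{1\leq j\leq i\leq n}k_{i-j}\,k_{n-i}\,O(jq^j\log q)=O(n^3q^n\log q).\qedhere
\]
\end{proof}

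\section{The spherical transform of the Gelfand--Graev representation}\label{Secsph}

For $1\leq a\leq n$ put $E_a\coloneqq e_{a,\emptyset}$ and
\[
Z_a\coloneqq\{f\in E_aL(G_n)E_a\colon f\text{ commutes with }P_a\}.
\]
In other words, $f\in Z_a$ if and only if $f$ is invariant under conjugation by $P_a$ and
\[
f(mgm')=\overline\psi(m)\overline\psi(m')f(g)\qquad\text{for all }m,m'\in N_a\text{ and }g\in G_n.
\]
The space $Z_n$ contains the class functions, and $Z_1=\cH_n$.

\begin{lemma}\label{lemdim}
For $1\leq a\leq n-1$, the formula $T_af\coloneqq fE_a$ defines a surjective map $T_a\colon Z_{a+1}\to Z_a$. Consequently, $\dim Z_a=O(nq^n)$ for all $a$.
\end{lemma}
\begin{proof}
An element $f\in Z_{a+1}$ commutes with $A_a$ and with $E_{a+1}$, hence with $E_a$. Both $f$ and $E_a$ commute with $P_a$. Thus $fE_a\in Z_a$.
\par
Given $f'\in Z_a$, set $f\coloneqq\sum_hhf'h^{-1}$, where $h$ runs over representatives for $G_a/P_a$. Then $f$ commutes with $G_a$, and it lies in $E_{a+1}L(G_n)E_{a+1}$ by \eqref{eqcommute}. The group $A_a$ acts on each summand by the same character on the left and on the right, and distinct summands have distinct characters. Hence $f\in Z_{a+1}$ and $fE_a=f'$.
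\par
Finally, $\dim Z_n$ is the number of $G_n$-orbits of pairs formed by an element of $G_n$ and a nonzero linear form on $V$. This is $O(nq^n)$ by Lemma \ref{lemcount}(2).
\end{proof}

In order to compute $T_a$, we regard the elements of $Z_{a+1}$ as families of functions on the abelian group $V_a$. For $0\leq a\leq n-1$, consider the group
\[
\cG_a\coloneqq\{(y,y')\in G_aN_a\times G_aN_a\colon y|_{V_a}=y'|_{V_a}\},
\]
which acts on $G_n$ by $g\mapsto ygy'^{-1}$. Its elements can be written uniquely as
\[
y=m\,u_a(w)\,h,\qquad y'=m'\,u_a(w')\,h\qquad(m,m'\in N_{a+1},\ w,w'\in V_a,\ h\in G_a).
\]
By \eqref{eqcommute}, the map $y\mapsto\psi(m)$ is a character of $G_aN_a=P_{a+1}\ltimes N_{a+1}$. Therefore
\begin{equation}\label{eqS}
[S_{y,y'}\varphi](v)\coloneqq\overline\psi(m)\psi(m')\,\varphi\bigl(h^{-1}(v+w-w')\bigr)
\end{equation}
defines a representation of $\cG_a$ on $L(V_a)$ by affine operators.

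\begin{lemma}\label{lemfibre}
For $f\in Z_{a+1}$ and $g\in G_n$, define $\varphi_g\in L(V_a)$ by $\varphi_g(v)\coloneqq f(gu_a(v))$.
\begin{enumerate}[{\rm (1)}]
\item We have $\varphi_{ygy'^{-1}}=S_{y,y'}\varphi_g$ for all $(y,y')\in\cG_a$.
\item The map $f\mapsto(\varphi_g)_g$ is an isomorphism of $Z_{a+1}$ onto $\bigoplus_gL(V_a)^{\Stab(g)}$, where $g$ runs over representatives for the $\cG_a$-orbits on $G_n$.
\item If $a\geq1$, then every value of $T_af$ is a constant multiple of one Fourier coefficient of one of the functions $\varphi_g$ in {\rm (2)}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use the equivariance of $f$ under $N_{a+1}$, and then its invariance under conjugation by $u_a(w)$ and by $h$:
\begin{align*}
f\bigl(ygy'^{-1}u_a(v)\bigr)&=\overline\psi(m)\psi(m')\,f\bigl(u_a(w)hgh^{-1}u_a(v-w')\bigr)\\
&=\overline\psi(m)\psi(m')\,f\bigl(hgh^{-1}u_a(v+w-w')\bigr)\\
&=\overline\psi(m)\psi(m')\,f\bigl(g\,u_a(h^{-1}(v+w-w'))\bigr).
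\end{align*}
\par
(2) An element of the direct sum extends uniquely to a family $(\varphi_g)_{g\in G_n}$ satisfying (1). Set $f(g)\coloneqq\varphi_g(0)$. The relations with $w=w'$ say that $f\in Z_{a+1}$, and the relation for $(y,y')=(1,u_a(-v))$ says that $f(gu_a(v))=\varphi_g(v)$.
\par
(3) We have $[T_af](g)=q^{-a}\sum_{v\in V_a}\varphi_g(v)\tau(v_a)$ for every $g\in G_n$. Now use (1) and the fact that affine operators permute the lines spanned by the characters.
\end{proof}

The stabilizers in Lemma \ref{lemfibre} need not be $p$-groups. We now show that the obstruction splits off as a direct summand. Let $X(g)$ be the largest $g$-invariant subspace of $V_a$, and say that $g$ is \emph{$a$-reduced} if $X(g)=0$. Since $y$ and $y'$ both act as $h$ on $V_a$, we have
\begin{equation}\label{eqX}
X(ygy'^{-1})=hX(g).
\end{equation}
For $0\leq j\leq a$, write $V=V_j\oplus V^\circ$, where $V^\circ=\F_q^{n-j}$ is spanned by the last $n-j$ basis vectors. The objects attached to $G_{n-j}=\GL(V^\circ)$ will carry the superscript $\circ$. Let $\mathcal R_j$ be a set of representatives for the $\cG^\circ_{a-j}$-orbits of $(a-j)$-reduced elements of $G_{n-j}$, and put
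\[
b_j\coloneqq\sum_{g^\circ\in\mathcal R_j}\dim L(V^\circ_{a-j})^{\Stab(g^\circ)}.
\]

\begin{lemma}\label{lemreduced}
With the above notation, we have:
\begin{enumerate}[{\rm (1)}]
\item the stabilizer in $\cG_a$ of an $a$-reduced element is a $p$-group;
\item the block diagonal matrices $x\oplus g^\circ$, with $0\leq j\leq a$, $x\in\cK_j$, and $g^\circ\in\mathcal R_j$, form a set of representatives for the $\cG_a$-orbits on $G_n$;
\item for each of these matrices,
\begin{equation}\label{eqsandwich}
1\otimes L(V^\circ_{a-j})^{\Stab(g^\circ)}\subseteq L(V_a)^{\Stab(x\oplus g^\circ)}\subseteq L(V_j)^{C(x)}\otimes L(V^\circ_{a-j})^{\Stab(g^\circ)};
\end{equation}
\item $\sum_{j=0}^aq^jb_j=O(nq^n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $g$ is $a$-reduced, that $yg=gy'$, and that $(y,y')$ has order prime to $p$. Then $y$ is semisimple. It is unipotent on $V/V_a$, hence trivial there. Therefore
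\[
(y-1)V=(y-1)^2V\subseteq(h-1)V_a\subseteq(y-1)V.
\]
The same holds for $y'$, so that $Y\coloneqq(h-1)V_a$ is the image of both $y-1$ and $y'-1$. From $g(y'-1)=(y-1)g$ we get $gY=Y$. Hence $Y=0$, that is, $y=y'=1$.
\par
(2) Let $g\in G_n$. After conjugating by an element of $G_a$, we may assume that $X(g)=V_j$. Then $g=\left(\begin{smallmatrix}x&b\\0&g^\circ\end{smallmatrix}\right)$, and $g^\circ$ is $(a-j)$-reduced by the maximality of $X(g)$. We claim that the linear map
\[
\Hom(V^\circ,V_j)\longrightarrow\Hom(V^\circ_{a-j},V_j),\qquad c\longmapsto(cg^\circ-xc)|_{V^\circ_{a-j}},
\]
is surjective. Indeed, a linear form vanishing on its image is given by some $\theta\in\Hom(V_j,V^\circ_{a-j})$ such that $\Tr[c(g^\circ\theta-\theta x)]=0$ for all $c$. Then $g^\circ\theta=\theta x$, so that the image of $\theta$ is a $g^\circ$-invariant subspace of $V^\circ_{a-j}$. This forces $\theta=0$, and the claim follows.
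\par
We may thus choose $c$ in such a way that $c'\coloneqq x^{-1}(b+cg^\circ)$ agrees with $c$ on $V^\circ_{a-j}$. The matrices $y=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and $y'=\left(\begin{smallmatrix}1&c'\\0&1\end{smallmatrix}\right)$ then form an element of $\cG_a$, and $ygy'^{-1}=x\oplus g^\circ$. Acting by the block diagonal subgroup $G_j\times\cG^\circ_{a-j}$ of $\cG_a$, we arrange that $x\in\cK_j$ and $g^\circ\in\mathcal R_j$.
\par
Suppose now that $(y,y')$ carries one of the listed matrices to another. By \eqref{eqX}, the two have the same $j$, and $y,y'$ preserve $V_j$. The diagonal blocks of $(y,y')$ form an element of $G_j\times\cG^\circ_{a-j}$ that carries the first matrix to the second. Hence the two matrices coincide.
\par
(3) The second inclusion holds because $\Stab(x\oplus g^\circ)$ contains $C(x)\times\Stab(g^\circ)$. For the first, let $(y,y')\in\Stab(x\oplus g^\circ)$. As we have just seen, $y$ and $y'$ preserve $V_j$ and their lower diagonal blocks form an element of $\Stab(g^\circ)$. By \eqref{eqS}, $S_{y,y'}$ acts through this element on the functions that factor through $V_a/V_j$.
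\par
(4) From (2), (3), and Lemma \ref{lemfibre}(2) we get $\sum_jk_jb_j\leq\dim Z_{a+1}$. Now apply Lemmas \ref{lemcount}(1) and \ref{lemdim}.
\end{proof}

\begin{proposition}\label{propTa}
Each map $T_a$ has cost $O(n^3q^n\log q)$.
\end{proposition}
\begin{proof}
Let $f\in Z_{a+1}$. For each representative $g=x\oplus g^\circ$, we regard $\varphi_g$ as an element of the tensor product on the right of \eqref{eqsandwich}. Its coordinates there are values of $f$, so that each is obtained in one step. Write $N(g^\circ)$ for the dimension of the second factor. The first factor has dimension $\nu(x)$.
\par
By Lemma \ref{lemreduced}(1), applied to $G_{n-j}$, and Theorem \ref{thmequiv}, the Fourier transform on the second factor has cost $O(N(g^\circ)n\log q)$. The group $C(x)$ is the direct product of the centralizers of the primary components of $x$. Hence the Fourier transform on the first factor is a tensor product of square matrices of sizes $\nu(x_{\mathfrak f})$, and by (F3) its cost is at most $\nu(x)\sum_{\mathfrak f}\nu(x_{\mathfrak f})$. Using (F3) again, we transform all the $\varphi_g$ at a total cost
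\begin{align*}
&\sum_{j=0}^ab_j\sum_{x\in\cK_j}\nu(x)\Bigl(O(n\log q)+\sum_{\mathfrak f}\nu(x_{\mathfrak f})\Bigr)\\
&\qquad=O(n^2\log q)\sum_{j=0}^aq^jb_j&&(\text{by Lemma \ref{lemcount}(2) and (3)})\\
&\qquad=O(n^3q^n\log q)&&(\text{by Lemma \ref{lemreduced}(4)}).
\end{align*}
By Lemma \ref{lemfibre}(3), each of the $O(nq^n)$ coordinates of $T_af$ requires one more step.
\end{proof}

\begin{theorem}\label{thmsph}
The spherical transform on $\cH_n$ and its inverse have cost $O(n^4q^n\log q)$.
\end{theorem}
\begin{proof}
Given coefficients $c_\rho$, indexed by the generic representations, consider the class function
\[
z\coloneqq\sum_\rho c_\rho\frac{\dim\rho}{|G_n|}\,\overline{\chi_\rho}.
\]
We compute its values by Proposition \ref{propchar}, and obtain its coordinates in $Z_n$ with $O(nq^n)$ further steps. Since $\frac{\dim\rho}{|G_n|}\overline{\chi_\rho}$ is the central idempotent of $\rho$, we have
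\[
T_1T_2\dotsm T_{n-1}z=ze_\emptyset=\sum_\rho c_\rho\varepsilon_\rho.
\]
Proposition \ref{propTa} now gives the bound for the inverse transform. Both bases of $\cH_n$ are orthogonal, so that the bound for the transform itself follows from (F2).
\end{proof}

\begin{example}{\rm
Let $n=2$ and let $z$ be a class function. For $g=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$, which is $1$-reduced, the matrix $gu_1(v)$ is not scalar and has trace $cv$ and determinant $-bc$. Thus the values of $T_1z$ at all these $g$ come from $q-1$ Fourier transforms on $\F_q$, taken with respect to the trace, one for each determinant. For $g$ diagonal, $\varphi_g$ is constant on $\F_q^*$, and its transform requires a bounded number of steps.}
\end{example}

\section{The degenerate characters}\label{Secdeg}

Fix $I,J\subseteq\{1,\dotsc,n-1\}$. Let $\alpha=(\alpha_1,\dotsc,\alpha_r)$ and $\beta=(\beta_1,\dotsc,\beta_t)$ be the compositions of $n$ whose sets of proper partial sums are $I$ and $J$. We set
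\begin{equation}\label{eqnorm}
\|I\|\coloneqq\sum_{a\in I}a=\sum_{i=1}^r(r-i)\alpha_i.
\end{equation}
Let $Q_\alpha=L_\alpha\ltimes U_\alpha$ be the block upper triangular group of type $\alpha$, with its Levi decomposition. The character $\psi_I$ is trivial on $U_\alpha$, and it is nontrivial on every simple root subgroup of $L_\alpha$.
\par
Let $\mathcal M$ be the set of nonnegative integer matrices $M=(m_{ij})$ with row sums $\alpha$ and column sums $\beta$. For $M\in\mathcal M$ put
\[
G_M\coloneqq\prod_{i,j}G_{m_{ij}}\qquad\text{and}\qquad\cH_M\coloneqq\bigotimes_{i,j}\cH_{m_{ij}}=e_ML(G_M)e_M,
\]
where $e_M$ is the tensor product of the idempotents $e_\emptyset$ of the factors, and the factors with $m_{ij}=0$ are omitted. Cut the $i$-th block of $\alpha_i$ rows of an $n\times n$ matrix into consecutive pieces of sizes $m_{it},\dotsc,m_{i1}$, in this order. Likewise, cut the $j$-th block of $\beta_j$ columns into pieces of sizes $m_{rj},\dotsc,m_{1j}$. For $b=(b_{ij})\in G_M$, let $\iota_M(b)\in G_n$ have the block $b_{ij}$ where the row piece and the column piece labelled $(i,j)$ meet, and zeros elsewhere. With $w_M\coloneqq\iota_M(1)$ we have
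\[
\iota_M(b)=\ell(b)w_M=w_M\ell'(b),
\]
where $\ell\colon G_M\to L_\alpha$ and $\ell'\colon G_M\to L_\beta$ are block diagonal embeddings. By the Bruhat decomposition, the permutation matrices $w_M$ represent the double cosets $Q_\alpha\backslash G_n/Q_\beta$. Extending $\iota_M$ linearly, we define
\[
\Lambda_M\colon L(G_M)\longrightarrow\cH_{I,J},\qquad\Lambda_M(b)\coloneqq e_I\,\iota_M(b)\,e_J.
\]

\begin{lemma}\label{lemMackey}
\begin{enumerate}[{\rm (1)}]
\item $\cH_{I,J}=\sum_{M\in\mathcal M}\Lambda_M(\cH_M)$.
\item Let $\varepsilon=\bigotimes_{i,j}\varepsilon_{\rho_{ij}}\in\cH_M$, and let $\pi$ be an irreducible representation of $G_n$. If $\pi(\Lambda_M(\varepsilon))\neq0$, then $\cs(\pi)=\sum_{i,j}\cs(\rho_{ij})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $M$, write $w\coloneqq w_M$, and set $S\coloneqq L_\alpha\cap wU_\beta w^{-1}$ and $S'\coloneqq L_\beta\cap w^{-1}U_\alpha w$. Because of the order chosen for the pieces, $S$ is the group of those matrices in $L_\alpha$ that are block \emph{lower} unitriangular with respect to the pieces. The same holds for $S'$ in $L_\beta$. For $l\in L_\alpha$ and $l'\in L_\beta$ we have
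\begin{equation}\label{eqinsert}
e(S)\,wl'e_J=wl'e_J\qquad\text{and}\qquad e_Ilw\,e(S')=e_Ilw,
\end{equation}
since $U_\beta$ fixes $l'e_J$ on the left and $U_\alpha$ fixes $e_Il$ on the right.
\par
(1) We first claim that, for $l\in L_\alpha$, the element $e_Il\,e(S)$ is a multiple of $e_I\ell(b)e(S)$ for some $b\in G_M$. By the Bruhat decomposition of $L_\alpha$, we can write $l=u\sigma\ell(b)s$, where $u\in U\cap L_\alpha$, $\sigma\in L_\alpha$ is a permutation matrix, and $s\in S$. Since $\ell(G_M)$ normalizes $S$, it suffices to show that $e_I\sigma e(S)=0$ unless $\sigma\in\ell(G_M)$.
\par
Number the row pieces from top to bottom, and let $c(k)$ be the number of the piece containing $\sigma^{-1}(k)$. If $c$ is nondecreasing on each block of $\alpha$, then $\sigma$ preserves every piece, so that $\sigma\in\ell(G_M)$. Otherwise $c(k)>c(k+1)$ for some $k\notin I$. The root subgroup in position $(k,k+1)$ is then contained in $\sigma S\sigma^{-1}$. As $\psi_I$ is nontrivial on it, we get $e_I\sigma e(S)=0$. This proves the claim. In the same way, $e(S')l'e_J$ is a multiple of $e(S')\ell'(b')e_J$ for some $b'\in G_M$.
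\par
The space $\cH_{I,J}$ is spanned by the elements $e_Ilw_Ml'e_J$. By the first identity in \eqref{eqinsert} and the claim, we may take $l\in\ell(G_M)$. By the second identity, we may then also take $l'\in\ell'(G_M)$. Hence the images of the maps $\Lambda_M$ span $\cH_{I,J}$. Finally, on the unitriangular subgroup of $G_M$, both $\psi_I\circ\ell$ and $\psi_J\circ\ell'$ coincide with the character that defines $e_M$. Therefore
\begin{equation}\label{eqLambda}
\Lambda_M(e_Mbe_M)=\Lambda_M(b)\qquad\text{for all }b\in G_M,
\end{equation}
and (1) follows.
\par
(2) By \eqref{eqinsert}, we have $\Lambda_M(\varepsilon)=e_I\,\ell(\varepsilon)\,e(SU_\alpha)\,we_J$. The group $SU_\alpha$ is the unipotent radical of a parabolic subgroup of $G_n$ with Levi factor $\ell(G_M)$. If $\pi(\Lambda_M(\varepsilon))\neq0$, then $\bigotimes\rho_{ij}$ occurs in the space of $SU_\alpha$-fixed vectors of $\pi$. We conclude by Frobenius reciprocity and (R1).
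\end{proof}

For a divisor $s$ of degree $n$, let $\gamma(s)$ be the number of arrays of divisors $(s_{ij})$ with sum $s$ and with $(\deg s_{ij})\in\mathcal M$. By (R2), this is the number of pairs $(M,\varepsilon)$ as in Lemma \ref{lemMackey}(2) with $\sum\cs(\rho_{ij})=s$.

\begin{lemma}\label{lemgamma}
We have $\sum_s\gamma(s)^2=O\bigl(2^{(\|I\|+\|J\|)/2}q^n\bigr)$.
\end{lemma}
\begin{proof}
The left hand side counts the pairs of arrays $(s_{ij})$, $(s'_{i'j'})$ with the same sum. Two nonnegative integer vectors with the same sum are the margins of a nonnegative integer matrix. Applying this to the multiplicities of each cuspidal representation, we see that every such pair is the pair of margins of an array of divisors $(s_{iji'j'})$. The degrees $d_{iji'j'}$ of its entries have one-dimensional margins $\alpha,\beta,\alpha,\beta$. By (R1), at most $q^n$ arrays of divisors have a given array of degrees.
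\par
It remains to count the arrays of degrees. Give the position $(i,j,i',j')$ the weight $(r-i)+(t-j)+(r-i')+(t-j')$. By \eqref{eqnorm}, the weighted sum of the $d_{iji'j'}$ is $2\|I\|+2\|J\|$. At most $\binom{m+3}{3}$ positions have weight $m$. Only one position has weight zero, and its entry is determined by the others. Hence the number of arrays is at most the coefficient of $x^{2\|I\|+2\|J\|}$ in
\[
\prod_{m\geq1}(1-x^m)^{-\binom{m+3}{3}}.
\]
This series has nonnegative coefficients and converges at $x=2^{-1/4}$, which gives the bound.
\end{proof}

\begin{proposition}\label{propdeg}
Fix bases of all the spaces $V_\pi^I$ and $V_\pi^J$. The map sending $f\in\cH_{I,J}$ to the matrices of $\pi(f)\colon V_\pi^J\to V_\pi^I$, for all irreducible $\pi$, has cost
\[
O\bigl(2^{(\|I\|+\|J\|)/2}\,n^4q^n\log q\bigr).
\]
\end{proposition}
\begin{proof}
By \eqref{eqLambda}, the map $\Lambda_M$ sends each vector of the orbit basis of $\cH_M$ to a multiple of a vector of the orbit basis of $\cH_{I,J}$. By Lemma \ref{lemMackey}(1), a nonzero multiple of every vector of the latter basis arises in this way. Choosing one preimage for each, we write $f=\sum_M\Lambda_M(f_M)$, with $f_M\in\cH_M$, at the cost of one step per coordinate.
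\par
Next we expand each $f_M$ in the idempotents $\varepsilon$. Since $\dim\cH_m\geq q^m/2$, Theorem \ref{thmsph} and (F3) show that this costs $O(\sum_{i,j}m_{ij}^4\log q)=O(n^4\log q)$ per coordinate of $\cH_M$. The total number of coordinates is $\sum_M\dim\cH_M=\sum_s\gamma(s)$.
\par
Finally, the Fourier transform identifies $\cH_{I,J}$ with
\[
\bigoplus_s\ \bigoplus_{\cs(\pi)=s}\Hom(V_\pi^J,V_\pi^I).
\]
By Lemma \ref{lemMackey}, the summand of index $s$ is spanned by the $\gamma(s)$ elements $\Lambda_M(\varepsilon)$ attached to $s$. The map from the coefficients of the $f_M$ to the required matrix entries is therefore block diagonal, and its block of index $s$ has $\gamma(s)$ columns and at most $\gamma(s)$ rows. By (F3), its cost is at most $\sum_s\gamma(s)^2$.
\par
The total cost is $O(n^4\log q)\sum_s\gamma(s)^2$, and Lemma \ref{lemgamma} ends the proof.
\end{proof}

\section{Fourier transforms on the linear groups}\label{Secmain}

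From now on $n\geq2$, so that $n^2\log q=O(\log|G|)$ for each of the groups $G$ considered below. Set $D\coloneqq q^{n(n-1)/2}$. By \eqref{eqDI} we have $D_I\leq Dq^{-\|I\|}$. Since $\sum_{a\geq1}(\sqrt2/q)^a\leq5/q$, we deduce that
\begin{equation}\label{eqweights}
D_\emptyset\leq D\qquad\text{and}\qquad\sum_{I\neq\emptyset}D_I\,2^{\|I\|/2}\leq D\Bigl(\prod_{a\geq1}\bigl(1+(\sqrt2/q)^a\bigr)-1\Bigr)=O(D/q).
\end{equation}

\begin{theorem}[Fast Fourier transform on the general linear group]\label{thmGL}
Let $G=\GL_n(\F_q)$. With respect to any adapted bases of the irreducible representations, the Fourier transform on $G$ and its inverse have cost $O(n^2|G|\log|G|)$.
\end{theorem}
\begin{proof}
We compute the elements \eqref{eqcomponents} by Proposition \ref{propdescent}, and apply Proposition \ref{propdeg} to each of them. This yields all the blocks of all the matrices $\pi(f)$. By \eqref{eqweights}, the cost of the second stage is
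\[
O(n^4q^n\log q)\Bigl(\sum_ID_I\,2^{\|I\|/2}\Bigr)^2=O(n^4q^nD^2\log q)=O(n^4q^{n^2}\log q).
\]
This is $O(n^2|G|\log|G|)$, and it dominates the bound for the first stage. The matrix coefficients form an orthogonal basis of $L(G)$, so that (F2) gives the statement for the inverse.
\end{proof}

Applying Theorem \ref{thmGL} directly to a function on $\SL_n(\F_q)$ would lose a factor $q-1$. We avoid the loss by performing $q-1$ spherical transforms at once. The group $\widehat{\F_q^*}$ acts on the irreducible representations of $G_n$ by $\pi\mapsto\pi_\kappa\coloneqq\pi\otimes(\kappa\circ\det)$. Let $\Pi$ be a set of representatives for the orbits. If $\pi_\kappa\sim\pi$, then a comparison of central characters gives $\kappa^n=1$. Thus every orbit has at least $(q-1)/n$ elements.

\begin{proposition}\label{propcoset}
Fix a coset of $\SL_n(\F_q)$ in $G_n$, and adapted bases for the representations in $\Pi$. On the functions supported on this coset, the map $f\mapsto(\pi(f))_{\pi\in\Pi}$ has cost $O(n^4q^{n^2-1}\log q)$.
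\end{proposition}
\begin{proof}
By Proposition \ref{propdescent}, the elements $f_{\be,\be'}$ can be computed within this bound. We apply Proposition \ref{propdeg} to those for which $I(\be)$ or $I(\be')$ is nonempty. By \eqref{eqweights}, this costs $O(n^4q^n\log q)\cdot O(D^2/q)$, as required.
\par
The remaining $D_\emptyset^2$ elements lie in $\cH_n$. We group them in sets of $q-1$, by letting $\eta'_1$ vary and keeping the other indices fixed. As $\eta'_1$ runs over the nontrivial characters of $A_1$, the element $h_{\eta'_1}$ runs over $G_1=\F_q^*$. By \eqref{eqcomponents}, the members of a set may therefore be written as $F_c$, $c\in\F_q^*$, where $F_c$ is supported on the matrices of determinant $c$. We apply Theorem \ref{thmsph} once, to $F\coloneqq\sum_cF_c$. For $\rho$ generic we have $\rho_\kappa(e_\emptyset)=\rho(e_\emptyset)$ and
\[
\rho_\kappa(F)=\sum_{c\in\F_q^*}\kappa(c)\,\rho(F_c).
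\]
Hence, for each generic $\rho\in\Pi$, one Fourier transform of length $q-1$ recovers the scalars by which all the $F_c$ act. There are at most $nq^n/(q-1)$ such $\rho$. Each set thus costs $O(n^4q^n\log q)$, and there are at most $D^2/(q-1)$ sets.
\end{proof}

\begin{theorem}[Fast Fourier transform on the special linear group]\label{thmSL}
Let $G=\SL_n(\F_q)$. With respect to suitable orthonormal bases, the Fourier transform on $G$ and its inverse have cost $O(n^2|G|\log|G|)$.
\end{theorem}
\begin{proof}
Every irreducible representation of $G$ occurs in the restriction of some $\pi\in\Pi$. By Proposition \ref{propcoset} and (F2), it suffices to find an adapted basis of $V_\pi$ that is a union of bases of irreducible $G$-subspaces. The required matrices are then submatrices of the $\pi(f)$.
\par
Let $\kappa$ generate the stabilizer of $\pi$ in the cyclic group $\widehat{\F_q^*}$. Let $T$ be a unitary operator such that $T\pi(g)=\kappa(\det g)\pi(g)T$ for all $g\in G_n$. The commutant of $\pi(G)$ is $\bigoplus_{\kappa'}\Hom_{G_n}(\pi,\pi_{\kappa'})$, so that it is spanned by the powers of $T$. Hence the eigenspaces of $T$ are the irreducible $G$-subspaces of $V_\pi$. Since $U\leq G$, the operator $T$ preserves each $V_\pi^I$, and we choose there an orthonormal basis of eigenvectors. Every $\pi(h_{\be})$ maps eigenvectors of $T$ to eigenvectors of $T$. The resulting adapted basis has the required property.
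\end{proof}

\begin{corollary}\label{corproj}
Let $G$ be $\PGL_n(\F_q)$ or $\PSL_n(\F_q)$, and set $d\coloneqq\gcd(n,q-1)$. With respect to suitable orthonormal bases, the Fourier transform on $G$ has cost $O(dn^2|G|\log|G|)$, and in particular cost $O(|G|\log^{5/2}|G|)$.
\end{corollary}
\begin{proof}
For $\PSL_n(\F_q)$, we transport the function to a set of representatives in $\SL_n(\F_q)$, a group of order $d|G|$, and apply Theorem \ref{thmSL}.
\par
The elements of $\PGL_n(\F_q)$ have representatives in $G_n$ whose determinants take only $d$ values $\delta_1,\dotsc,\delta_d$. A function on $G$ thus lifts to $f=\sum_if_i$, with $f_i$ supported on the matrices of determinant $\delta_i$. We apply Proposition \ref{propcoset} to each $f_i$. Every irreducible representation of $G$ is of the form $\pi_\kappa$ with $\pi\in\Pi$, and $\pi_\kappa(f)=\sum_i\kappa(\delta_i)\pi(f_i)$. These sums require at most $d|G|$ further steps.
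\end{proof}

\begin{remark}{\rm
Our bounds count arithmetic operations on the data, as do those quoted in the Introduction. We make no claim about the time needed to precompute the constants of the circuits. We have not tried to optimize the implied constants, and the one in Lemma \ref{lemgamma} is very large.}
\end{remark}

\section{Open problems}

The factor $n^2$ in Theorem \ref{thmGL} comes entirely from Theorem \ref{thmsph}. Apart from the spherical transforms, the algorithm has cost $O(|G|\log|G|)$.

\begin{quote}
\begin{openproblem}{\rm
Does the spherical transform on $\cH_n$ have cost $O(n^2q^n\log q)$? This would give the bound $O(|G|\log|G|)$ for $\GL_n(\F_q)$, uniformly in $n$ and $q$.}
\end{openproblem}
\end{quote}

In the other groups of Lie type, the analogs of the groups $A_a$ need not be abelian, and the little groups are no longer all of the same kind.

\begin{quote}
\begin{openproblem}{\rm
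Find Fourier transforms of cost $O(|G|\log^c|G|)$ on the finite unitary, symplectic, and orthogonal groups.}
\end{openproblem}
\end{quote}

\end{document}
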